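# Spin-3/2 models on the Cayley tree – exact threshold for the energy gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the point at which the energy gap closes in the anisotropic spin-3/2 models of Niggemann and Zittartz on the Cayley tree with coordination number 3. Let $a$ be the anisotropy parameter and $n$ the radius of the tree. For $4\sqrt2-5<a^2<4\sqrt2+5$ the gap above the exponentially degenerate ground space has a positive lower bound independent of $n$. It is $O(n^{-2})$ at $a^2=4\sqrt2+5$ and exponentially small beyond this point. The infinite system has a unique zero-energy state exactly for $1\le a^2\le5$. Thus the gap survives the onset of both planar and Néel order, and it closes inside the Néel phase, at the Kesten–Stigum threshold. The proof rests on a necessary and sufficient gap criterion for frustration-free Hamiltonians on trees, which involves only states with a single violated bond.

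## 1 Introduction

On a Cayley tree with coordination number 3, the number of sites at distance $d$ from a given site grows like $2^d$. A correlation which decays like $\theta^d$ therefore passes two thresholds as $\theta$ increases:

1. At $2\theta=1$ it ceases to be summable.
2. At $2\theta^2=1$ it ceases to be square summable. This is the *Kesten–Stigum threshold* [1].

In the classical Ising model the first threshold is the ordering transition. The relaxation rate of the Glauber dynamics stays positive, for every boundary condition, up to the second one [2–4].

Much less is known for quantum spins. The ordering of isotropic valence bond solid (VBS) states on trees has been analysed in [5–7]. Niggemann and Zittartz [8] constructed *optimum ground states*, which minimize every local interaction, for an anisotropic spin-3/2 family. After averaging over the boundary configurations they found zero magnetization and finite correlation lengths for all finite $a$. The tree recursion of this family also has symmetry-breaking fixed points, which were recently obtained as belief propagation solutions [9].

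These results concern ground states. For the isotropic models, Laumann et al. [10] argued that bulk excitations remain gapped in the ordered phase, but their variational calculation gives only an upper bound. Lower bounds are known for VBS models on the chain [5], on the hexagonal lattice [11] and on decorated graphs [12], and there are sufficient finite-size criteria on trees [13]. To our knowledge, no lower bound was available in the ordered phases of the models of [8], and it was not known where their gap closes.

In this work we determine that point exactly and prove a gap in parts of both ordered phases. Section 2 fixes the model. Section 3 introduces *defect states* and the general gap criterion. The results are stated and discussed in section 4 and summarized in section 5. Appendix A proves the criterion, and appendices B–D contain the calculations for the model.

## 2 Model definition

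Every site carries a spin-3/2 with basis $|j\rangle$, $j=2S^z\in\{\pm1,\pm3\}$. On every bond $e$ there acts the same interaction $h_e\ge0$. Its kernel is spanned by the nine states

$$
w_{p+1}w_{q-1}|p+1,q-1\rangle+\sigma\,w_{p-1}w_{q+1}|p-1,q+1\rangle,\qquad p,q\in\{-2,0,2\},\tag{1}
$$

where $w_{\pm1}=1$, $w_{\pm3}=\sigma a$, $\sigma=\pm1$, and $a\neq0$ is real. These are the local ground states of [8]. The positive eigenvalues of $h_e$ are arbitrary and affect only the constants in our bounds. For $\sigma=+1$ we rotate one sublattice by $\pi$ about the $z$-axis. The explicit factor $\sigma$ in (1) can thus always be replaced by $-1$, with the $w_j$ unchanged.

For a finite set $S$ of bonds, let $H_S=\sum_{e\in S}h_e$. We denote the projector onto its kernel by $P_S$ and its lowest non-zero eigenvalue by $\gamma(S)$. The Cayley tree $T_n$ consists of all sites within distance $n$ of a central site. We use open boundary conditions and study

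$$
\gamma_n=\gamma(T_n).
$$

Convenient parameters are

$$
s=\frac{a^2-1}{a^2+3},\qquad t=\frac{2}{a^2+3}=\frac{1-s}{2},\qquad \Theta=\mathrm{diag}(\theta_1,\theta_2,\theta_3)=\mathrm{diag}(t,t,s).\tag{2}
$$

The longitudinal and transversal correlations of [8] decay like $|s|^d$ and $t^d$.

## 3 Construction of the defect states

Give each site three *legs*, each carrying an auxiliary space $\mathbb C^2$ with basis $|\pm1\rangle$. The vertex operator is

$$
A|i_1i_2i_3\rangle=\frac{2\,w_j}{\sqrt{a^2+3}}\;|j\rangle,\qquad j=i_1+i_2+i_3 .
$$

To obtain a ground state on a finite subtree, put a normalized singlet $|\omega\rangle$ on the two legs of every bond and an arbitrary vector on the remaining *open* legs. Then apply $A$ at every site.

All ground states arise in this way, by the argument of [14]. Since $a\ne0$, we may identify the spin states with cubic forms in two variables so that $A$ is the multiplication of three linear forms. The states (1) then span the multiples of the singlet polynomial. By unique factorization, a common zero mode of the $h_e$ is a multiple of the product of these polynomials.

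Let $\tau_0=1$. Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices on the legs of one sublattice, and *minus* the Pauli matrices on the other. Then $\tau_\mu$ acts on $|\omega\rangle$ in the same way from either end, and the four vectors $\tau_\mu|\omega\rangle$ are orthonormal. Throughout, $\mu$ runs over $0,\dots,3$ and $\alpha,\beta$ over $1,2,3$. Direct evaluation gives

$$
A^\dagger A=1+\sum_\alpha\theta_\alpha\left(\tau_\alpha^{(1)}\tau_\alpha^{(2)}+\tau_\alpha^{(1)}\tau_\alpha^{(3)}+\tau_\alpha^{(2)}\tau_\alpha^{(3)}\right).\tag{3}
$$

A *branch* is a finite subtree with a root site and one distinguished open leg at the root. The construction above defines a map $\Gamma$ from $\mathbb C^2\otimes K$ onto its ground space, where $K$ belongs to the other open legs. We write

$$
\Gamma^\dagger\Gamma=\sum_\mu\tau_\mu\otimes M_\mu,\qquad m_\alpha=M_0^{-1/2}M_\alpha M_0^{-1/2}.\tag{4}
$$

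Here the kernel of $M_0$ has been removed from $K$, since $\Gamma$ vanishes on it. We call $m$ the *field* of the branch. If two branches with operators $M'$ and $M''$ are attached to a new root, (3) yields

$$
M_0=M_0'M_0''+\sum_\alpha\theta_\alpha M_\alpha'M_\alpha'',\qquad M_\alpha=\theta_\alpha\left(M_\alpha'M_0''+M_0'M_\alpha''\right).\tag{5}
$$

This is an operator version of the recursion in [8]. Operators are needed because an excited state must be orthogonal to *all* ground states, including those with entangled boundary vectors (cf. [15]). The components of $m$ do not commute in general.

For a bond $e$ of a finite subtree $S$, define

$$
\Pi_e=P_{S\setminus e}-P_S .\tag{6}
$$

The range of this projector consists of the *defect states* at $e$. They are orthogonal to the ground space and minimize every interaction except $h_e$.

Defect states have a Markov property. Let a bond $g$ cut $S$ into parts $L$ and $R$, and let $f$ be a bond of $R$. Since $\Pi_f=\Pi_fP_L$, $P_LP_R=\Pi_g+P_S$ and $\Pi_fP_S=0$, we have

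$$
\Pi_f\varphi=\Pi_f\Pi_g\varphi\qquad\text{whenever }P_R\varphi=\varphi .\tag{7}
$$

Let $d(e,f)$ be the number of sites on the path between two bonds, so that adjacent bonds have distance 1. Put

$$
\kappa_\ell=\sup\Big\|\sum_{f}\Pi_e\Pi_f\Pi_e\Big\|.\tag{8}
$$

The sum runs over the bonds of $S$ at distance $\ell$ from $e$ on one side of $e$. The supremum is over $S$, $e$ and the side.

Equations (6)–(8) make sense for any nearest-neighbour model with optimum ground states. In appendix A we prove the following.

**Gap criterion.** *Consider finite-dimensional spins on a tree of bounded degree, with interactions $h_e\ge0$ taken from a finite list. Assume that every finite subtree $S$ has a zero-energy state. Then the following are equivalent:*

* *(i) $\inf_S\gamma(S)>0$;*
* *(ii) $\sup_S\|\sum_{e\in S}\Pi_e\|<\infty$;*
* *(iii) $\kappa_\ell<1$ for some $\ell\ge1$.*

On a tree, states with one defect therefore decide whether there is a gap. Condition (ii) is a quantum counterpart of *spectral independence* [16], which has been studied for classical spins on trees in [17]. Gram operators of families of subspaces also appear in the recent work [18] on spectral gaps.

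## 4 Properties of the spectrum

Our main result holds for both values of $\sigma$ and for all positive couplings:

$$
\inf_n\gamma_n>0\qquad\text{for}\quad 4\sqrt2-5<a^2<4\sqrt2+5,\tag{9}
$$

$$
\gamma_n\le C\,n^{-2}\qquad\text{for}\quad a^2=4\sqrt2+5,\tag{10}
$$

$$
\gamma_n\le C\,e^{-cn}\qquad\text{for}\quad a^2>4\sqrt2+5.\tag{11}
$$

The constants $C,c>0$ depend on the interaction but not on $n$. The endpoints in (9) are approximately $0.657$ and $10.657$.

The lower bound comes from the decay of defect overlaps. Set

$$
q_0=\begin{cases}\max(s,\tfrac12), & a^2\ge1,\\[1mm] \dfrac{3-a^2}{2+2a^2}, & \tfrac7{11}\le a^2<1 .\end{cases}\tag{12}
$$

Appendix C shows that for every $q>q_0$ there are $k$ and $C$ such that

$$
\|\Pi_f\Pi_e\|\le C\,q^{\,d(e,f)},\tag{13}
$$

provided $S$ contains all lattice sites within distance $k+1$ of the sites between $e$ and $f$. There are $2^\ell$ bonds at distance $\ell$ on one side of $e$, so the squared overlaps add up to $O((2q^2)^\ell)$. The condition $2q_0^2<1$ is exactly the range in (9). The passage from this estimate to (9) is completed at the end of appendix C. The upper bounds (10) and (11) follow from explicit superpositions of defect states, constructed in appendix D.

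To interpret these bounds we compare them with the ordering of the ground states. Appendix B shows that *for $1\le a^2\le5$ the infinite tree has exactly one state in which all $h_e$ have expectation zero*. This is the state studied in [8]. Outside this interval, polarized boundary vectors select the symmetry-breaking fixed points of [9]. The staggered magnetizations are

$$
|\langle S^z\rangle|=\frac{3\sqrt{(a^2-1)(a^2-5)}}{2(a^2-3)}\qquad(a^2>5),\tag{14}
$$

$$
|\langle S^x\rangle|=\frac{3\,(5-a^2+2\sqrt3\,\sigma a)}{4(3-a^2)}\sqrt{\frac{1-a^2}{2}}\qquad(0<a^2<1).\tag{15}
$$

Four values of $a^2$ deserve comment.

At $a^2=5$ we have $2s=1$ and Néel order sets in. This point lies inside the interval (9), so the transition takes place without a closing of the gap.

At $a^2=1$ we have $2t=1$, and below this value the rotational symmetry about the $z$-axis is broken. For $4\sqrt2-5<a^2<1$ a broken continuous symmetry thus coexists with a uniform gap, as anticipated for tree models in [10]. The gap carries over to every zero-energy state of the infinite tree. Indeed, with $\gamma=\inf_n\gamma_n$, the inequality $H_{T_n}^2\ge\gamma H_{T_n}$ passes to all local excitations of such a state. These form a core for its Hamiltonian, which therefore has no spectrum in $(0,\gamma)$.

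At $a^2=4\sqrt2+5$ we have $2s^2=1$, which is the Kesten–Stigum threshold. For $a^2\ge1$ the model is uniformly gapped *if and only if* $a^2$ lies below this value. The correlation functions of [8] and the order parameter (14) are analytic there, and the longitudinal correlation length of [8] has the finite value $2/\ln2$.

The lower endpoint $4\sqrt2-5$ is only the limit of the estimate (12). We do not claim a transition there. For $0<a^2\le4\sqrt2-5$ our arguments do not decide whether the gap is open.

## 5 Summary

We have shown that the existence of a uniform gap for frustration-free nearest-neighbour Hamiltonians on trees is decided by the overlaps of single-defect states. For the spin-3/2 models of [8], these overlaps obey a linear recursion whose coefficients are operators on the boundary space.

The recursion can be controlled for all boundary vectors at once. This yields a uniform gap in the whole disordered phase, at both ordering transitions, and in adjoining parts of the planar and Néel phases. On the Néel side the result is sharp: the gap closes at $a^2=4\sqrt2+5$. The range $0<a^2\le4\sqrt2-5$ remains open.

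## Appendix A: Derivation of the gap criterion

We first prove a quantitative bound. The decomposition into blocks adapts the classical argument of [3] and is related to the martingale method [19]. The additional step is the reduction to single defects in (A.5).

Let $T$ be a finite rooted tree with degrees at most $\Delta$, and fix $\ell\ge1$. For a site $v$ we use the following notation:

* $T_v$ is the subtree formed by $v$ and its descendants.
* $B_v$ is the part of $T_v$ up to depth $\ell$.
* $C_v$ is the set of bonds of $T_v$ between depths $\ell$ and $\ell+1$.
* For $Y\subset C_v$, the *pruned tree* $S(v,Y)$ is the component of $v$ in $T_v\setminus Y$.

Suppose that in every pruned tree, and for every bond $e$ at $v$,

$$
\sum_{f\in C_v\setminus Y,\ f\text{ below }e}\Pi_e\Pi_f\Pi_e\le\kappa,\qquad\text{where}\quad \varepsilon^2:=\Delta\kappa\,[1+(\ell+1)\ln\Delta]\le\frac1{4(\ell+1)} .\tag{A.1}
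$$

We claim that

$$
\gamma(T)\ge\frac1{4\ell}\,\min_v\gamma(B_v).\tag{A.2}
$$

Let $Q_v^{k}$ be the product of the projectors $P_{T_u}$ over all sites $u$ at depth $k$ below $v$. An empty product equals 1. These projectors increase with $k$. Put $E_v=Q_v^1-Q_v^0$. Then $Q_v^{k+1}=\prod_u(P_{T_u}+E_u)$, and factors with different $u$ act on different sites. Hence $Q_v^{k+1}-Q_v^k\le\sum_uE_u$. Summation over $k$ gives

$$
1-P_T\le\sum_{u\in T}E_u,\qquad Q_v^{\ell+1}-Q_v^0\le\sum_{u\in B_v}E_u .\tag{A.3}
$$

Next we show that

$$
\|P_{B_v}E_v\|\le\varepsilon.\tag{A.4}
$$

Take a unit vector $\varphi$ in the range of $E_v$, and let $p(Y)=\|P_{T_v\setminus Y}\varphi\|^2$. Then $p(\emptyset)=0$. Since $P_{T_v\setminus C_v}=P_{B_v}Q_v^{\ell+1}$, we also have $p(C_v)=\|P_{B_v}\varphi\|^2$.

For $f\in C_v\setminus Y$, the difference $P_{T_v\setminus(Y\cup f)}-P_{T_v\setminus Y}$ is the defect projector $\Pi_f$ of $S(v,Y)$, multiplied by the ground state projectors of the detached subtrees. The vector $\varphi$ minimizes all interactions below the children of $v$. Therefore (7) and (A.1) give

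$$
\sum_{f\in C_v\setminus Y}\big[p(Y\cup f)-p(Y)\big]\le\sum_{e\text{ at }v}\ \sum_{f\text{ below }e}\|\Pi_f\Pi_e\varphi\|^2\le\Delta\kappa .\tag{A.5}
$$

Now remove the bonds of $C_v$ one at a time, always choosing the one with the smallest increment of $p$. When $j$ bonds remain, this increment is at most $\Delta\kappa/j$. As $|C_v|\le\Delta^{\ell+1}$, the harmonic sum gives $p(C_v)\le\varepsilon^2$. This proves (A.4).

The projectors $P_{B_v}$ and $Q_v^{\ell+1}$ act on different sites. Together with $E_vQ_v^{\ell+1}=E_v$ and $E_vP_{B_v}Q_v^0=0$, this gives

$$
E_vP_{B_v}=E_vP_{B_v}(Q_v^{\ell+1}-Q_v^0).
$$

For any $\psi$, (A.3) and (A.4) then imply

$$
\|E_v\psi\|^2\le2\|(1-P_{B_v})\psi\|^2+2\varepsilon^2\sum_{u\in B_v}\|E_u\psi\|^2 .
$$

We sum over $v$. Each site lies in at most $\ell+1$ blocks, so the last term contributes at most half of the left-hand side. Each bond lies in at most $\ell$ blocks. Thus

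$$
\langle\psi,(1-P_T)\psi\rangle\le\sum_v\|E_v\psi\|^2\le4\sum_v\|(1-P_{B_v})\psi\|^2\le\frac{4\ell\,\langle\psi,H_T\psi\rangle}{\min_v\gamma(B_v)},
$$

which is (A.2).

We can now prove the equivalences of section 3.

*(iii) implies (i).* Inserting the intermediate bond by means of (7) gives $\kappa_{k+\ell}\le\kappa_k\kappa_\ell$. So $\kappa_\ell$ decays exponentially, and (A.1) holds with $\kappa=\kappa_\ell$ for large $\ell$. For fixed $\ell$ only finitely many block Hamiltonians occur, and (A.2) is a uniform bound.

*(i) implies (ii).* Let $\Phi=\sum_e\varphi_e$ be a sum of defect states. It is orthogonal to the ground space, and $h_f\varphi_e=0$ for $f\neq e$. Hence

$$
\gamma(S)\|\Phi\|^2\le\langle\Phi,H_S\Phi\rangle=\sum_e\langle\varphi_e,h_e\varphi_e\rangle\le\|h\|\sum_e\|\varphi_e\|^2,\tag{A.6}
$$

with $\|h\|=\max_e\|h_e\|$. The map $(\varphi_e)\mapsto\Phi$, multiplied by its adjoint, is $\sum_e\Pi_e$. Therefore $\|\sum_e\Pi_e\|\le\|h\|/\gamma(S)$.

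*(ii) implies (iii).* Let $C\ge1$ bound the norms in (ii). For a normalized defect state $\varphi$ at $e$, let $b_k$ be the sum of $\|\Pi_f\varphi\|^2$ over the bonds at distance $k$ on one side. Then $\sum_kb_k\le C$. Applying (7) at the bonds of distance $k$, and then (ii), gives $b_\ell\le Cb_k$ for $1\le k\le\ell$. Thus $\kappa_\ell\le C^2/\ell$.

## Appendix B: Calculation of the branch fields

We say that a field $m$ *lies over* a set $X\subset\mathbb R^3$ if $m=\int_Xx\,dE(x)$ for a positive operator-valued measure of total mass 1. If the fields $m,m'$ of two disjoint branches lie over the ball of radius $\rho$, then

$$
\|\tau\cdot m\|\le\rho,\qquad\sum_\alpha m_\alpha^2\le\rho^2,\qquad\|m\cdot\Theta m'\|\le\|\Theta\|\rho^2 .\tag{B.1}
$$

The second bound follows from the operator Schwarz inequality $m_\alpha^2\le\int x_\alpha^2\,dE$.

The recursion (5) is bilinear. Hence, if both attached fields lie over $X$, the new field lies over $F(X,X)$, where

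$$
F(x,y)=\frac{\Theta(x+y)}{1+x\cdot\Theta y}.\tag{B.2}
$$

This requires a positive denominator, which will be the case below.

To start the iteration, suppose that

$$
A^\dagger A=\int_{X_0}(1+x\cdot\tau)\otimes dE(x),\tag{B.3}
$$

with $X_0=-X_0$ and a positive measure $dE$ acting on the other two legs. Every branch map has the form $\Gamma=(A\otimes1)(1\otimes\tilde\Gamma)$, so *every* field lies over $X_0$.

Call a branch *complete to depth $k$* if all sites at distance less than $k$ from its root have two children. Its field lies over $X_k$, where $X_{k+1}=F(X_k,X_k)$. Let $\rho_k=\sup_{X_k}|x|$.

We shall use the variables $u=|\Theta|^{1/2}x$, the bounds $U_k=\sup_{X_k}|u|^2$, and the continuous increasing function

$$
G(U)=\max_{|p|\le U}\frac{2(U+p)}{(1+p)^2}=\begin{cases}4U/(1+U)^2,&0\le U\le\frac13,\\ 1/(2-2U),&\frac13\le U<1.\end{cases}\tag{B.4}
$$

**The case $a^2\ge1$.** Let $\Omega$ be uniformly distributed on the circles $\Omega_3=\pm\sqrt s$ of the unit sphere. Its odd moments vanish and its second moment is $\Theta$. So (3) is the average of $(1+\Omega\cdot\tau)^{\otimes3}$, which has the form (B.3). This is an anisotropic version of the representation in [14, 20].

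For $x,y$ in the unit ball, $F(x,y)$ is the mean of $\Omega$ with the weight $(1+x\cdot\Omega)(1+y\cdot\Omega)$. This weight is non-negative and vanishes at no more than two points, so $|F(x,y)|<1$. By compactness there is an $r<1$ with $|F|\le r$ for all such $x,y$. In particular $\rho_k\le r$ for $k\ge1$.

For $1\le a^2\le5$ we have $\|\Theta\|\le\frac12$ and $U_0\le\frac12$. The recursion reads $u'=\Theta(u+\tilde u)/(1+u\cdot\tilde u)$, and hence $U_{k+1}\le G(U_k)/4$. Thus $U_1\le\frac14$, and afterwards $U_{k+1}\le U_k/(1+U_k)^2$. This forces $U_k\to0$. Since $F=\Theta^{1/2}(u+\tilde u)/(1+u\cdot\tilde u)$, we obtain

$$
\rho_k\to0\qquad(1\le a^2\le5).\tag{B.5}
$$

For $a^2>5$ we have $\|\Theta\|=s$. On the ball of radius $r$ the denominator of (B.2) is at least $1-sr^2$. The transversal components therefore satisfy

$$
\sup_{X_k}|x_\perp|\le\nu^{k-1},\qquad\nu=\frac{2t}{1-sr^2}=\frac{1-s}{1-sr^2}<1\qquad(a^2>5).\tag{B.6}
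$$

**The case $\frac7{11}\le a^2<1$.** Now $-0.1\le s<0$ and $t\le0.55$. For a single site the operators $M_\mu$ vanish on the singlet of the two open legs. On their triplet, with spin-1 operators $J$ and basis $|1\rangle,|0\rangle,|-1\rangle$, they are

$$
M_0=\mathrm{diag}(1+s,\,4t,\,1+s),\qquad M_3=2sJ_3,\qquad M_\perp=2tJ_\perp .
$$

Comparison of matrix elements shows that (B.3) holds with the following measure:

* The points $(0,0,\pm2)$ carry the weights $|s|\,|\mp1\rangle\langle\mp1|$.
* The points $\sqrt{2t/(1+2s)}\,(\cos\phi,\sin\phi,0)$ carry the weights $|v_\phi\rangle\langle v_\phi|\,d\phi/2\pi$, where
$$
|v_\phi\rangle=\sqrt{1+2s}\,\big(e^{-i\phi}|1\rangle+e^{i\phi}|-1\rangle\big)+2\sqrt t\,|0\rangle .
$$

We have $|u|^2\le0.4$ at the two points and $|u|^2<0.757$ on the circle.

With $p=x\cdot\Theta y=u_\perp\cdot\tilde u_\perp-u_3\tilde u_3$, one finds

$$
|u_\perp+\tilde u_\perp|^2=|u|^2+|\tilde u|^2+2p-(u_3-\tilde u_3)^2 .
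$$

Writing $V_k=\sup_{X_k}u_3^2$, we deduce

$$
V_{k+1}\le\frac{4s^2V_k}{(1-U_k)^2},\qquad U_{k+1}\le t^2G(U_k)+V_{k+1}.\tag{B.7}
$$

In the first step we treat the three kinds of pairs separately:

* Two points of the circle give $u_3'=0$ and $|u'|^2\le t^2G(0.757)<0.63$.
* A mixed pair has $p=0$, so $|u'|^2<0.24$ and $u_3'^2\le0.004$.
* Two points of the axis give $u'_\perp=0$ and $u_3'^2\le0.04\cdot0.4/0.6^2<0.05$.

Thus $U_1\le0.63$ and $V_1\le0.05$. By (B.7) these bounds persist for all $k\ge1$, and $V_{k+1}\le0.3\,V_k$.

Consequently $U=\limsup U_k$ obeys $U\le t^2G(U)$. This is impossible on $[\frac13,0.63]$, where $2U(1-U)\ge\frac49>t^2$. The first line of (B.4) then gives $U\le2t-1$. Together with $V_k\to0$ this yields

$$
\limsup_k\rho_k^2\le2-\frac1t\qquad(\tfrac7{11}\le a^2<1).\tag{B.8}
$$

**Uniqueness and order.** A zero-energy state of the infinite tree restricts to a mixture of ground states of $T_n$. Let $O\ge0$ be an observable in a fixed ball $T_\ell$, to which $N=3\cdot2^\ell$ branches are attached. They are complete to depth $k=n-\ell-1$.

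By (B.1), replacing their fields by zero changes the unnormalized expectation of $O$ in any ground state by a factor controlled by $(1\pm\rho_k)^N$. The same holds for the squared norm. After the replacement, the quotient no longer depends on the boundary vector or on $n$. So (B.5) proves uniqueness for $1\le a^2\le5$.

For a product boundary vector, the expectation values of the $M_\mu$ obey (5) as numbers. Choose $\langle\tau_3\rangle=1$ on all open legs if $a^2>5$, and $\langle\tau_1\rangle=1$ if $a^2<1$. The recursion becomes $x\mapsto2\theta x/(1+\theta x^2)$, with $\theta=s$ or $\theta=t$ respectively. This map is increasing on $[0,1]$, and its iterates decrease from 1 to $x_*=\sqrt{2-1/\theta}$. The limiting single-site density matrix is proportional to $A(1+x_*\tau_\alpha)^{\otimes3}A^\dagger$, with $\alpha=3$ or $1$. Taking traces gives (14) and (15).

## Appendix C: Calculation of defect overlaps

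Let $\varphi$ be a defect state at the first bond of the path in (13). We follow it along the path. For large $k$, appendix B places all fields which occur over a ball of fixed radius less than 1. The corresponding operators $\Gamma^\dagger\Gamma$ are then invertible.

A bond $g$ of the path cuts $S$ into a branch $L$ behind it and a branch $R$ ahead of it. Denote their operators (4) by $L_\mu,R_\mu$ and their fields by $l,m$. Since $P_R\varphi=\varphi$, we can write $\varphi=(1\otimes\Gamma_R)\tilde\varphi$. Define vectors $\chi_\mu\in K_L\otimes K_R$ by

$$
\zeta:=(\Gamma_L^\dagger\otimes1)\tilde\varphi=\sum_\mu\tau_\mu|\omega\rangle\otimes\chi_\mu .\tag{C.1}
$$

The condition $P_S\varphi=0$ reads $\sum_\mu R_\mu\chi_\mu=0$. From $P_L=\Gamma_L(\Gamma_L^\dagger\Gamma_L)^{-1}\Gamma_L^\dagger$ we obtain

$$
\|\Pi_g\varphi\|^2=\big\langle\zeta,\ (\Gamma_L^\dagger\Gamma_L)^{-1}\otimes\Gamma_R^\dagger\Gamma_R\ \zeta\big\rangle .
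$$

Put $\eta_\mu=(L_0^{-1/2}\otimes R_0^{1/2})\chi_\mu$. The condition becomes $\eta_0=-\sum_\beta m_\beta\eta_\beta$. By (B.1),

$$
C^{-1}\|\eta\|\le\|\Pi_g\varphi\|\le C\|\eta\|,\qquad\|\eta\|^2=\sum_{\alpha=1}^3\|\eta_\alpha\|^2,\tag{C.2}
$$

where $C$ depends only on the radius of the ball.

At the root of $R$ the path continues into a branch with field $x$. The remaining *side branch* has operators $Y_\mu$ and field $y$. The vector (C.1) at the next bond is obtained by applying $A^\dagger A$ and $\sum_\mu\tau_\mu\otimes Y_\mu$, and contracting with the singlets on $g$ and on the side bond. By (3),

$$
\chi_0'=Y_0\chi_0+\sum_\alpha\theta_\alpha Y_\alpha\chi_\alpha,\qquad\chi_\alpha'=\theta_\alpha(Y_0\chi_\alpha+Y_\alpha\chi_0).\tag{C.3}
$$

An invertible change of coordinates in the boundary space of a branch transforms $\eta$ and the field by one and the same unitary operator. To estimate a single step, we may therefore assume $M_0=1$ for the three branches attached to the site. With

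$$
D=1+x\cdot\Theta y,\qquad D'=1+l\cdot\Theta y,
$$

we have $m=D^{-1/2}\Theta(x+y)D^{-1/2}$. The fields at the next bond are $l'=D'^{-1/2}\Theta(l+y)D'^{-1/2}$ and $x$. Moreover $\eta=D^{1/2}\chi$ and $\eta'=D'^{-1/2}\chi'$. Equation (C.3) becomes

$$
\eta_\alpha'=\theta_\alpha D'^{-1/2}\Big(D^{-1/2}\eta_\alpha-y_\alpha D^{-1/2}\sum_\beta m_\beta\eta_\beta\Big).\tag{C.4}
$$

This recursion is exact, and no commutativity has been assumed.

**The case $\frac7{11}\le a^2<1$.** Here $\|\Theta\|=t$, and (B.1) gives

$$
\|\eta'\|\le\frac{t(1+\rho_k^2)}{1-t\rho_k^2}\,\|\eta\| .
$$

By (B.8), the upper limit of the prefactor is at most $(3t-1)/(2-2t)=q_0$. Iteration and (C.2) prove (13).

**The case $a^2\ge1$.** To reach the sharp threshold we use the norm

$$
\|\eta\|_*^2=\|\eta_1\|^2+\|\eta_2\|^2+\langle\eta_3,W(l_3,m_3)\eta_3\rangle,\qquad W(l,m)=\frac{(1-m^2)(1+lm)}{1-l^2}.\tag{C.5}
$$

The operators $l_3$ and $m_3$ act on different factors and have norm at most $r$. Thus $W$ is well defined, and (C.5) is uniformly equivalent to $\|\eta\|$.

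First set the transversal components of $l,x,y$ equal to zero. Their third components commute, so we can treat them as numbers, again called $l,x,y$. For $\alpha=1,2$ the multiplier in (C.4) is

$$
\frac{t}{\sqrt{DD'}}\le\frac{t}{1-s}=\frac12 .
$$

For $\alpha=3$ we use the identities $1-ym=(1-sy^2)/D$ and $D(1+lm)=D'(1+l'x)$. They show that the weighted square is multiplied by

$$
\frac{s^2(1-ym)^2}{DD'}\,\frac{W(l',x)}{W(l,m)}=s^2\,\lambda(x)\,\lambda(l),\qquad \lambda(x)=\frac{(1-sy^2)(1-x^2)}{(1+sxy)^2-s^2(x+y)^2}.\tag{C.6}
$$

The denominator of $\lambda(x)$ exceeds its positive numerator by

$$
(1-s)\big[s(x+y)^2+x^2(1-sy^2)\big]\ge0 .\tag{C.7}
$$

Hence $0<\lambda\le1$, and $\|\eta'\|_*\le\max(s,\frac12)\|\eta\|_*$ for all longitudinal fields.

Now restore the transversal components. Their norms are at most $\delta_k$, where $\delta_k\to0$ by (B.5) and (B.6). Consider the operator which maps $(\eta_1,\eta_2,W^{1/2}\eta_3)$ to its counterpart at the next bond. It is built from $l,x,y$ by finitely many sums and products, and by powers $-1,\pm\frac12$ of positive operators whose spectra lie in a fixed compact subset of $(0,\infty)$. These operations are Lipschitz in operator norm, with constants independent of the dimension. Therefore

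$$
\|\eta'\|_*\le\big(q_0+O(\delta_k)\big)\|\eta\|_* .
$$

Iteration again proves (13).

**Proof of (9).** Choose $q_0<q<1/\sqrt2$, with the corresponding $k$, and root $T_n$ at its centre. If $C_v$ is empty, there is nothing to check in (A.1). Otherwise every pruned tree $S(v,Y)$ contains all descendants of $v$ up to depth $\ell$.

The sites at depths $k+1,\dots,\ell-k-1$ then meet the requirement in (13). Let $e'$ and $f'$ be the bonds which delimit this part of the path from $e$ to $f$. By (7),

$$
\Pi_f\Pi_e=\Pi_f\Pi_{f'}\Pi_{e'}\Pi_e,
$$

so $\|\Pi_f\Pi_e\|\le C'q^\ell$, with $C'$ independent of $n,\ell,v,Y$. At most $2^\ell$ bonds of $C_v$ lie below $e$. Thus (A.1) holds with $\kappa=C'^2(2q^2)^\ell$ once $\ell$ is large enough. For this fixed $\ell$, (A.2) is a lower bound independent of $n$.

## Appendix D: Calculation of low-lying states

Let $s\ge1/\sqrt2$. The trial state is of single-mode type [10, 20], with a profile like that used for the classical dynamics in [2, 4]. The main task is to keep it away from the whole ground space.

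Split $T_n$ into $T_\ell$ and $N=3\cdot2^\ell$ outer branches, complete to depth $k=n-\ell-1$. The boundary space of an outer branch is a tensor product of triplets, one for each leaf. No further kernel arises in (5), because $1+m'\cdot\Theta m''\ge1-s$. The dimension of this space is therefore odd.

A rotation of all open legs by $\pi$ about the $x$-axis changes $m_3$ into $-m_3$. So the spectrum of $m_3$ is symmetric, and in odd dimension it contains zero. Choose coordinates with $M_0=1$ on each outer branch, and let $b_0$ be the product of normalized null vectors of the operators $m_3$.

Consider the states which are ground states on all outer branches. Their inner product contains one factor $1+\tau\cdot m$ for each outer branch. Define a *modified* inner product by replacing each factor with $1+\tau_3m_3$. By (B.6),

$$
(1-\delta)(1+\tau_3m_3)\le1+\tau\cdot m\le(1+\delta)(1+\tau_3m_3),\qquad\delta=\frac{\nu^{k-1}}{1-r}.
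$$

Take $\ell=\lfloor c_0n\rfloor$, with $c_0>0$ so small that $N\delta\le\frac12$ for large $n$. The true and the modified squared norms then agree within a factor 2.

For a bond $e$ of $T_\ell$, let $\varphi_e$ be the state with boundary vector $b_0$ in which the singlet on $e$ is replaced by $\tau_3|\omega\rangle$. In the modified inner product every outer factor acts on $b_0$ as the identity. The contractions are then those of a tree with zero fields, and (3) gives two facts:

* A single insertion of $\tau_3$ has vanishing contraction. Hence $\varphi_e$ is orthogonal, in the modified inner product, to the ground state with *any* boundary vector.
* Two insertions must be joined by the term $s\,\tau_3\tau_3$ at every site between them. Hence the modified inner product of $\varphi_e$ and $\varphi_f$ is $s^{d(e,f)}$.

Let $\Phi=\sum_ec_e\varphi_e$ with real coefficients. Since $h_f\varphi_e=0$ for $f\ne e$, its energy is at most $2\|h\|\sum_ec_e^2$, as in (A.6). Its true squared distance from the ground space is at least half its modified squared norm. The variational principle gives

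$$
\gamma_n\le4\|h\|\;\frac{\sum_ec_e^2}{\sum_{e,f}c_ec_f\,s^{d(e,f)}} .\tag{D.1}
$$

Select one bond at the centre, assign it level 0, and use it together with its descendants. There are $2^j$ bonds $e$ of level $|e|=j$, for $0\le j<\ell$. Put $c_e=2^{-|e|/2}$, so that $\sum_ec_e^2=\ell$.

We count each bond among its own ancestors. If the last common ancestor of $e$ and $f$ has level $i$, then $d(e,f)\le|e|+|f|-2i$. Summing a geometric series, we find

$$
s^{d(e,f)}\ge(1-s^2)\sum_g s^{|e|+|f|-2|g|},
$$

where $g$ runs over the common ancestors. Therefore

$$
\sum_{e,f}c_ec_f\,s^{d(e,f)}\ge(1-s^2)\sum_g\Big(\sum_{e\text{ at or below }g}c_e\,s^{|e|-|g|}\Big)^2=(1-s^2)\sum_{j=1}^{\ell}\Big(\sum_{i=0}^{j-1}(\sqrt2\,s)^i\Big)^2 .\tag{D.2}
$$

For $2s^2=1$ the right-hand side is at least $\ell^3/6$, so $\gamma_n\le24\|h\|/\ell^2$. For $2s^2>1$ it is at least $(1-s^2)(2s^2)^{\ell-1}$. Since $\ell=\lfloor c_0n\rfloor$, these bounds prove (10) and (11).
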